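\documentclass{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{definition}[1][Definition]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newcommand{\cf}{\mathrm{cf}}

\begin{document}
\title{Scales from Pairs of Prikry Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Lambie-Hanson's theorem locating the good and bad scales in the Gitik-Sharon model. All of the scales come from one lemma about the product of two consecutive measures, which also yields the exact upper bounds at bad points. We then shorten the proof that the good ideal is a P-ideal after an iteration of Hechler forcing.
\end{abstract}
\maketitle

\section{Introduction}

When a large cardinal is singularized by a Prikry-type forcing, the scales of the extension tend to reflect ultrapowers of the ground model. How hard it is to see this depends on which ultrapowers are used. In this paper we show that, for diagonal supercompact Prikry forcing, ultrapowers by the product of two consecutive measures make the connection almost immediate.

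All products of cardinals below have countable index sets. ``Almost all'' means all but finitely many, and $f<^*g$ means that $f(a)<g(a)$ for almost all $a$. For $x,y\in\mathcal P_\kappa(\lambda)$ whose intersections with $\kappa$ are ordinals, $\kappa_x$ denotes $x\cap\kappa$, and $y\prec x$ means that $y\subseteq x$ and $\mathrm{otp}(y)<\kappa_x$.

\begin{definition}
Consider a product of regular cardinals converging to a singular cardinal $\kappa$. A {\it scale} is a $<^*$-increasing, $<^*$-cofinal sequence $\vec f$ in the product.
\begin{enumerate}
\item A point $\beta$ with $\omega<\cf(\beta)<\kappa$ is {\it good} ({\it very good}) if, for some unbounded (club) $C\subseteq\beta$, the sequence $\langle f_\alpha(a)\mid\alpha\in C\rangle$ is strictly increasing for almost all $a$.
\item A scale of length $\kappa^+$ is {\it good} if all points of uncountable cofinality in some club are good, and {\it bad} otherwise.
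\item A $<^*$-upper bound $u$ for $\vec f\restriction\beta$ is an {\it exact upper bound} ({\it eub}) if every $h<^*u$ satisfies $h<^*f_\alpha$ for some $\alpha<\beta$.
\end{enumerate}
\end{definition}

The last two sections use the following standard facts \cite{am,cfm,shelah}.
\begin{itemize}
\item Two eubs for the same sequence agree almost everywhere. If $\beta$ is good, then $\vec f\restriction\beta$ has an eub whose values all have cofinality $\cf(\beta)$.
\item On a club, two scales of length $\kappa^+$ in the same product have the same eubs and the same good points.
\item If $A$ is a cofinal set of uncountable regular cardinals below $\kappa$, of order type $\omega$, then among the subsets of $A$ carrying a scale of length $\kappa^+$ there is a largest one modulo finite sets, provided there is one at all.
\end{itemize}

Gitik and Sharon \cite{gs} singularize a supercompact cardinal $\kappa$ by a sequence $\langle\kappa_n\mid n<\omega\rangle$, making $\mu=\kappa^{+\omega+1}$ its successor, and find a very good scale in $\prod_n\kappa_n^{+\omega+1}$. Cummings and Foreman \cite{cf} found a bad scale in the same model and asked what other scales it contains. Lambie-Hanson \cite[Theorems 3.2, 3.8 and 3.13]{lh} showed that, over a suitably prepared ground model, there are three regions.
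\begin{enumerate}
\item Below the diagonal, the cardinals $\kappa_n^{+i}$ with $i<n$ together carry a scale of length $\mu^+$ which is very good at every eligible point.
\item Sequences $\kappa_n^{+\sigma(n)+1}$ with $\sigma(n)>\omega$ carry scales of the same kind.
\item Sequences $\kappa_n^{+\sigma(n)}$ with $n\le\sigma(n)<\omega$ carry bad scales.
\end{enumerate}
This is Theorem \ref{main} below.

In \cite{lh}, each region has its own scale construction and its own bounding lemma, in which the bound is a function of one Prikry point. The first region is the hardest. There the scale is built in the auxiliary product of the ordinals $\sup(x_{n+1}\cap\kappa^{+i})$, and its members must be shown to lie in that product. The dependence of a name on $x_{n+1}$ is removed by pressing down and a further diagonal intersection. Finally the scale is collapsed into the intended product.

We let the bound depend on the last {\it two} Prikry points $y\prec x$. Fewer than $\kappa_x$ stems end in $y,x$, so one supremum bounds a name below any of the regular cardinals $\kappa_x^{+\xi}$. Thus a single bounding argument serves all three regions, and the steps just listed are not needed. The regions differ only in the cofinality of one ground model ordinal, and the scales in (1) and (2) are the images of the constant functions.

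The remaining ingredients are known. Reading scales off an ultrapower goes back to Jech \cite{jech} for Prikry forcing. Obtaining very good points from $\kappa$-completeness and bounding names by suprema over stems are familiar from \cite{cfm,gs,cf,lh}. The closest alternative approach is that of Hayut \cite{hayut}, who follows Ben-Neria, Hayut and Unger \cite{bhu} in using iterated ultrapowers of length $\omega$. He obtains a bad scale in $\prod_n\kappa_n^{+n+1}$ from the same continuity of ultrapower maps that we use, but does not treat the region below the diagonal.

We also reprove the description of the eubs at bad points \cite[Theorem 5.4]{lh} in Section 4, and the theorem on the good ideal \cite[Theorem 7.17]{lh} in Section 5, which is independent of the rest. We do not revisit the other results of \cite{lh}, such as the version with interleaved collapses.

\section{The Diagonal Forcing and Pairs of Points}\label{forcing}

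Work in a model $W$ in which $\kappa$ is $\mu$-supercompact, where $\mu=\kappa^{+\omega+1}$. Successors of $\kappa$ are computed in $W$ until the end of Section 4. For $n<\omega$, let $U_n$ be a normal, fine ultrafilter on $\mathcal P_\kappa(\kappa^{+n})$ with ultrapower map $j_n$, and fix $X_n\in U_n$ such that $\kappa_x$ is inaccessible for all $x\in X_n$. Since $|X_n|\le\kappa^{+n}$,
\begin{equation}\label{cont}
\cf(j_n(\lambda))=\cf(\lambda)\quad\text{whenever }\cf(\lambda)>\kappa^{+n},
\end{equation}
because $j_n$ is continuous at such $\lambda$.

A {\it stem} of length $n$ is a $\prec$-increasing sequence in $\prod_{m<n}X_m$. A condition $p\in\mathbb Q$ consists of a stem, say of length $n$, and sets $A^p_m\subseteq X_m$ in $U_m$ for $m\ge n$, whose members are $\succ$ every entry of the stem. One extends $p$ by appending points from $A^p_n,A^p_{n+1},\dots$ to the stem and shrinking the remaining sets. The extension is {\it direct} if the stem is unchanged.

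Let $H$ be $\mathbb Q$-generic over $W$, let $\vec x=\langle x_n\mid n<\omega\rangle$ be the union of its stems, and put $\kappa_n=\kappa_{x_n}$. We quote the basic properties of $\mathbb Q$ from \cite{gs}; see also \cite{cf}.
\begin{itemize}
\item Every sentence is decided by a direct extension of any given condition. By $\kappa$-completeness, so is every name for an ordinal below a fixed $\delta<\kappa$, and no bounded subsets of $\kappa$ are added.
\item $\mathbb Q$ has the $\mu$-c.c. In $W[H]$, the $\kappa_n$ are cofinal in $\kappa$, each ordinal $\kappa^{+i}$ with $i<\omega$ has cofinality $\omega$, and $\mu$ is the successor of $\kappa$.
\end{itemize}

For $n\ge1$, let $D_n=U_{n-1}\times U_n$. That is, writing $Y^y=\{x\mid(y,x)\in Y\}$, a set $Y\subseteq X_{n-1}\times X_n$ is in $D_n$ if and only if $\{y\mid Y^y\in U_n\}\in U_{n-1}$. This is a $\kappa$-complete ultrafilter. We use the usual diagonal intersection argument in the following form.

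\begin{lemma}\label{generic}
Suppose that, in $W$, we are given a condition $p_s$ with stem $s$ for each stem $s$, and a set $Y_n\in D_n$ for each $n\ge1$. Then, for almost all $n$,
\begin{enumerate}
\item $p_{\vec x\restriction n}\in H$;
\item $(x_{n-1},x_n)\in Y_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B_m$ be the set of $x\in X_m$ such that $x\in A_m^{p_s}$ for every stem $s$ of length at most $m$ whose entries are all $\prec x$. In the ultrapower by $U_m$, every such stem below $j_m[\kappa^{+m}]$ is in the range of $j_m$, so $B_m\in U_m$. By density, some $q\in H$ has $A^q_m\subseteq B_m$ whenever $A^q_m$ is defined. Every extension of $q$ with stem $s$ extends $p_s$, and (1) follows.

Let $E_n=\{y\mid Y_{n+1}^y\in U_{n+1}\}\in U_n$. For (2), apply (1) to conditions chosen as follows. If $s$ has length $n$, require $A_n^{p_s}\subseteq E_n$. If moreover $s$ ends in some $y\in E_{n-1}$, require also $A_n^{p_s}\subseteq Y_n^y$.
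\end{proof}

An {\it index set} is an infinite set $I\in W$ of pairs $(n,\xi)$, where $1\le n<\omega$ and $\xi<\kappa$ is zero or a successor, with finitely many pairs at each {\it level} $n$. For $a=(n,\xi)$, define in $W$
\[
\theta_a=\cf\Bigl(j_{n-1}\bigl([x\mapsto\kappa_x^{+\xi}]_{U_n}\bigr)\Bigr).
\]

\begin{lemma}\label{transfer}
Let $I$ be an index set. In $W[H]$ there are maps $e_a:\theta_a\to\kappa_n^{+\xi}$, for $a=(n,\xi)\in I$, with the following properties.
\begin{enumerate}
\item[(a)] If $\langle c_a\mid a\in I\rangle\in W$, where $c_a\subseteq\theta_a$ and $|c_a|<\kappa$, then $e_a$ is strictly increasing on $c_a$ for almost all $a$.
\item[(b)] For every $h\in\prod_{(n,\xi)\in I}\kappa_n^{+\xi}$ there is $g\in W\cap\prod_{a\in I}\theta_a$ such that $h(a)<e_a(g(a))$ for almost all $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a=(n,\xi)$, consider in $W$ the functions $\varphi$ on $X_{n-1}\times X_n$ with $\varphi(y,x)<\kappa_x^{+\xi}$. Modulo $D_n$ they have order type $j_{n-1}([x\mapsto\kappa_x^{+\xi}]_{U_n})$, via the isomorphism
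\[
\varphi\longmapsto\bigl[y\mapsto[\varphi(y,\cdot)]_{U_n}\bigr]_{U_{n-1}}.
\]
Choose among them a sequence $\langle\varphi_{a,\zeta}\mid\zeta<\theta_a\rangle$ that is increasing and cofinal modulo $D_n$, and set
\[
e_a(\zeta)=\varphi_{a,\zeta}(x_{n-1},x_n).
\]

By $\kappa$-completeness, $D_n$ contains the set of $(y,x)$ such that $\zeta\mapsto\varphi_{a,\zeta}(y,x)$ is strictly increasing on $c_a$ for every $a$ of level $n$. So (a) follows from Lemma \ref{generic}(2).

For (b), take a name $\dot h$ for $h$ that is forced to lie in the product. For each stem $s$ of length $n+1$, choose $p_s$ with stem $s$ deciding $\dot h(a)$, say as $v(s,a)$, for the finitely many $a$ of level $n$. For $a=(n,\xi)$, put
\[
\psi_a(y,x)=\sup\{v(s,a)\mid s\text{ is a stem of length $n+1$ ending in }y,x\}.
\]
If there are any such stems, then $y\prec x$ and their earlier entries are subsets of $y$, so there are at most $2^{|y|}<\kappa_x$ of them. As $\kappa_x^{+\xi}$ is regular, $\psi_a(y,x)<\kappa_x^{+\xi}$. Choose $g(a)$ with $\psi_a<\varphi_{a,g(a)}$ modulo $D_n$. By Lemma \ref{generic}, for almost all $a=(n,\xi)$,
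\[
h(a)=v(\vec x\restriction(n+1),a)\le\psi_a(x_{n-1},x_n)<e_a(g(a)).\qedhere
\]
\end{proof}

\section{Scales over the Prepared Model}

We first describe the ground model of \cite{lh}. Assume that GCH holds in $V$ and that $\kappa$ is supercompact. Let $j:V\to\bar M$ be the ultrapower by a normal, fine ultrafilter on $\mathcal P_\kappa(\mu)$. Then $j(\kappa)>\mu$, $|j(\mu^+)|=\mu^+$, and $j$ is continuous at $\mu^+$.

Let $\mathbb A(\lambda)$ be the full-support product $\prod_{n<\omega}\mathrm{Add}(\lambda^{+n},\lambda^{+\omega+2})$. We view a condition as a partial function that assigns values below $\lambda^{+n}$ to triples $(n,\alpha,\eta)$ with $\alpha<\lambda^{+\omega+2}$ and $\eta<\lambda^{+n}$, using fewer than $\lambda^{+n}$ triples for each $n$. Restriction to $\alpha$ refers to the middle coordinate. Let $\mathbb P$ be the Easton-support iteration of $\mathbb A(\lambda)$ over the inaccessible $\lambda\le\kappa$, which preserves cardinals. Let $G=G_{<\kappa}*G_\kappa$ be $\mathbb P$-generic, and let $W=V[G]$.

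The next lemma is \cite[Lemma 3.1]{lh}. It supplies the measures in terms of which the theorem is stated. We include a proof, using Magidor's partial master conditions and Woodin's method of altering a generic; see \cite{cummings} for these and for the standard lifting facts.

\begin{lemma}\label{prep}
In $W$, $j$ extends to $j:W\to M$, with ${}^\mu M\subseteq M$, so that for each $n$ every ordinal below $j(\kappa^{+n})$ equals $j(f)(\sup j[\kappa^{+n}])$ for some $f:\kappa^{+n}\to\kappa^{+n}$.
\end{lemma}

\begin{proof}
The forcing $\mathbb A=\mathbb A(\kappa)$ has size $\mu^+$ and the $\mu^+$-c.c., and $\bar M[G]$ is closed under $\mu$-sequences in $W$. Write $j(\mathbb P)=\mathbb P*\mathbb R*j(\mathbb A)$. The forcing $\mathbb R*j(\mathbb A)$ is $\mu^+$-closed, and $W$ can list its maximal antichains from $\bar M[G]$ in length $\mu^+$. So $W$ contains a generic $K*J$ for it. Lift $j$ to $j:V[G_{<\kappa}]\to N=\bar M[G*K]$, and note that $N$ is closed under $\mu$-sequences.

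Fix surjections $b_n:\mu^+\to j(\kappa^{+n})$. The function $\bigcup_{p\in G_\kappa}j(p)$ is undefined at each triple $(n,j(\alpha),\sup j[\kappa^{+n}])$. Extend it to $m$ by giving it the value $b_n(\alpha)$ there. For $\alpha<\mu^+$ we have $|\mathbb A\restriction\alpha|\le\mu$, so $m\restriction j(\alpha)$ is a union of at most $\mu$ compatible conditions and is a condition in $j(\mathbb A)$.

Let $J'$ be the filter obtained by overwriting $\bigcup J$ with $m$. Any maximal antichain of $j(\mathbb A)$ in $N$ lies in $j(\mathbb A)\restriction j(\alpha)$ for some $\alpha<\mu^+$. By density, $J$ contains a condition with the same domain as $m\restriction j(\alpha)$. Exchanging the values of these two conditions at each triple defines an automorphism in $N$ that takes $J\restriction j(\alpha)$ to $J'\restriction j(\alpha)$. Hence $J'$ meets the antichain. Thus $J'$ is generic and contains $j[G_\kappa]$, and $j$ lifts to $j:W\to M=N[J']$. The function $f(\eta)=(\bigcup G_\kappa)(n,\alpha,\eta)$ satisfies $j(f)(\sup j[\kappa^{+n}])=b_n(\alpha)$.
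\end{proof}

Fix any such extension $j$, let $U_n=\{X\subseteq\mathcal P_\kappa(\kappa^{+n})\mid j[\kappa^{+n}]\in j(X)\}$, and let $H$ be generic for the resulting $\mathbb Q$.

\begin{theorem}[Lambie-Hanson]\label{main}
The following hold in $W[H]$.
\begin{enumerate}
\item The product $\prod_{n<\omega,\,i\le n}\kappa_{n+1}^{+i}$ carries a scale of length $\mu^+$ which is very good at every $\alpha<\mu^+$ with $\omega<\cf(\alpha)<\kappa$.
\item So does $\prod_n\kappa_n^{+\sigma(n)+1}$, for every $\sigma:\omega\to\kappa$ in $W$ with $\sigma(n)\ge\omega+1$ for all $n$.
\item The product $\prod_n\kappa_n^{+\sigma(n)}$ carries a bad scale of length $\mu$, for every $\sigma:\omega\to\omega$ with $\sigma(n)\ge n$ for all $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first compute in $W$. The map $[F]_{U_n}\mapsto j(F)(j[\kappa^{+n}])$ is order preserving on the ordinals. By the choice of $j$, its range contains every ordinal $\le j(\kappa^{+n})$, so it fixes those ordinals. Therefore
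\begin{equation}\label{values}
[x\mapsto\kappa_x^{+\xi}]_{U_n}=(\kappa^{+\xi})^M\quad(\xi<\kappa),
\qquad
j_n(\kappa^{+i})=j(\kappa^{+i})\quad(i\le n).
\end{equation}
Since ${}^\mu M\subseteq M$, we have $(\kappa^{+\xi})^M=\kappa^{+\xi}$ for $\xi\le\omega+1$. Since also $|j(\mu)|=\mu^+$, every regular cardinal of $M$ in the interval $(\mu,j(\mu))$ has cofinality $\mu^+$. So (\ref{values}) and (\ref{cont}) give
\begin{align*}
\theta_{(n+1,i)}&=\cf(j(\kappa^{+i}))=\mu^+&&\text{for }i\le n,\\
\theta_{(n,\xi)}&=\cf((\kappa^{+\xi})^M)=\mu^+&&\text{for $n\ge1$ and successor }\xi>\omega+1.
\end{align*}

Thus the products in (1) and (2), after dropping the irrelevant coordinate $n=0$ from the latter, are given by index sets on which $\theta_a=\mu^+$. Take $e_a$ from Lemma \ref{transfer} and define
\[
f_\zeta(a)=e_a(\zeta)\qquad(\zeta<\mu^+).
\]
Property (a), with $c_a=\{\zeta,\zeta'\}$, shows that $\vec f$ is $<^*$-increasing. Given $h$ in the product, take $g$ as in (b) and $\zeta<\mu^+$ above all its values. Property (a), with $c_a=\{g(a),\zeta\}$, shows that $h<^*f_\zeta$. Finally, suppose that $\omega<\cf(\alpha)<\kappa$ in $W[H]$. Regular cardinals of $W$ that are $\ge\kappa$ either stay regular or acquire cofinality $\omega$, so $W$ contains a club $C\subseteq\alpha$ of size less than $\kappa$. Property (a), with $c_a=C$, shows that $\alpha$ is very good. This proves (1) and (2).

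In (3), $\sigma\in W$ because no reals are added, and (\ref{values}) gives $[x\mapsto\kappa_x^{+\sigma(n)}]_{U_n}=\kappa^{+\sigma(n)}$. So (3) is an instance of Theorem \ref{bad}, which we prove next.
\end{proof}

\section{Bad Points and Their Exact Upper Bounds}

We return to the general setting of Section \ref{forcing}, with no preparation assumed.

\begin{theorem}\label{bad}
Suppose that $\sigma:\omega\to\omega$ and that, for all $n$, we have $\sigma(n)\ge n$ and $[x\mapsto\kappa_x^{+\sigma(n)}]_{U_n}=\kappa^{+\sigma(n)}$. In $W[H]$, there are a scale $\vec f$ of length $\mu$ in $\prod_n\kappa_n^{+\sigma(n)}$, an inaccessible $\delta<\kappa$, and stationarily many $\beta<\mu$ of cofinality $\delta^{+\omega+1}$ for which $\vec f\restriction\beta$ has an eub $w$ with $\cf(w(n))=\delta^{+\sigma(n)}$ for all $n$. In particular, $\vec f$ is bad.
\end{theorem}

The conclusion passes to every scale of length $\mu$ in this product. It therefore gives \cite[Theorem 5.4]{lh}, where our hypothesis on $U_n$ is implicit: the scale there is defined by representing each ordinal below $\kappa^{+\sigma(n)}$ by a function below $x\mapsto\kappa_x^{+\sigma(n)}$.

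\begin{proof}
We may ignore finitely many coordinates. Apply Lemma \ref{transfer} to the index set $\{(n,\sigma(n))\mid n\ge1\}$, writing $n$ for $(n,\sigma(n))$. By (\ref{cont}), $\theta_n=\kappa^{+\sigma(n)}$. In $W$, the product $\prod_n\theta_n$ has size $\mu$, since $\mu^{<\kappa}=\mu$ by Solovay's theorem \cite{solovay}, and any $\kappa^{+\omega}$ of its members have a $<^*$-bound. So it carries a scale $\vec g=\langle g_\alpha\mid\alpha<\mu\rangle$.

For $g\in W\cap\prod_n\theta_n$, let $g^*(n)=e_n(g(n))$. By (a) the map $g\mapsto g^*$ preserves $<^*$, and by (b) its range is cofinal. Hence the functions $f_\alpha=g_\alpha^*$ form a scale. Its bad points come from Shelah's reflection argument, in the form given in \cite{canonical}.

\begin{claim}
In $W$, there are an inaccessible $\delta<\kappa$ and a stationary $S\subseteq\mu$ such that, for all $\beta\in S$, $\cf(\beta)=\delta^{+\omega+1}$ and $\vec g\restriction\beta$ has an eub $u\in\prod_n\theta_n$ with $\cf(u(n))=\delta^{+\sigma(n)}$ for all $n$.
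\end{claim}

\begin{proof}
Let $j:W\to M$ witness $\mu$-supercompactness, and let $\rho=\sup j[\mu]$. The functions $j(g_\alpha)$, for $\alpha<\mu$, are cofinal in $j(\vec g)\restriction\rho$. They are also $<^*$-cofinal below the function $n\mapsto\sup j[\theta_n]$, which is therefore an eub for $j(\vec g)\restriction\rho$. In $M$, its values have cofinalities $\kappa^{+\sigma(n)}$, and $\cf(\rho)=\kappa^{+\omega+1}$. Since $\rho\in j(C)$ for every club $C\subseteq\mu$, stationarily many $\beta$ have the stated property for some inaccessible $\delta<\kappa$. One $\delta$ works stationarily often.
\end{proof}

By the $\mu$-c.c., $S$ is stationary in $W[H]$. Fix $\beta\in S$ and its eub $u$. In $W$, choose cofinal sets $c_n\subseteq u(n)$ of order type $\delta^{+\sigma(n)}$, and let $w(n)=\sup e_n[c_n]$. By (a), for almost all $n$, $e_n$ is strictly increasing on $c_n$, and so $\cf(w(n))=\delta^{+\sigma(n)}$.

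Every $t\in\prod_nc_n$ lies in $W$, being coded by a bounded subset of $\kappa$. These functions are cofinally interleaved with $\vec g\restriction\beta$, so their images $t^*$ are cofinally interleaved with $\vec f\restriction\beta$. The images are also $<^*$-cofinal below $w$. Thus $w$ is an eub for $\vec f\restriction\beta$. Its values have cofinality less than $\cf(\beta)$, so $\beta$ is not good.
\end{proof}

\section{The Good Ideal after Hechler Forcing}

Now let $\kappa$ be any singular cardinal of countable cofinality. The ideal $I_{gd}[\kappa]$ of \cite{lh} consists of the sets of regular cardinals below $\kappa$ that either are finite, or are cofinal of order type $\omega$ and carry a good scale. It is a {\it P-ideal} if any countably many of its members are contained, modulo finite sets, in a single member.

As in \cite{lh}, the required member will come from a dominating real. We work directly with the witnesses to goodness, using the standard interleaving argument. This removes the exact upper bounds and the induction on points from the original proof.

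\begin{theorem}[Lambie-Hanson]
Let $G$ be generic for the finite-support iteration of Hechler forcing of length $\omega_1$. In $V[G]$, $I_{gd}[\kappa]$ is a P-ideal for every singular $\kappa$ of countable cofinality.
\end{theorem}

\begin{proof}
Let $A_n\in I_{gd}[\kappa]$ be infinite, for $n<\omega$. After deleting finitely many points from each $A_n$, we may assume that $A=\bigcup_nA_n$ has order type $\omega$ and consists of uncountable cardinals. By the third fact in Section 1, we may assume in the same way that $A$ carries a scale of length $\kappa^+$.

Choose a proper initial stage $V'$ of the iteration containing $\langle A_n\mid n<\omega\rangle$. Then $V[G]$ is an extension of $V'$ by a $\sigma$-centered forcing, and it contains a real $d$ dominating the reals of $V'$. By the c.c.c., each name for a member of $\prod A$ is bounded by a function in $V'$. Bounding the names for a scale one at a time, we obtain a scale $\vec f\in V'$ of length $\kappa^+$ in $\prod A$ which is still a scale in $V[G]$. There, its restriction to each $A_n$ is good, so all points of uncountable cofinality in some club are good on every $A_n$.

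Let $B$ be the union over $n$ of $A_n$ with its first $d(n)$ elements removed. Then $B$ almost contains each $A_n$. As $d$ is dominating, any $Z\in V'$ that meets every $A_n$ finitely also meets $B$ finitely. It suffices to show that a point $\beta$ which is good on every $A_n$ is good on $B$.

\begin{claim}
$\beta$ is good on each $A_n$ in $V'$.
\end{claim}

\begin{proof}
Let $p$ force over $V'$ that $\dot C$ is unbounded in $\beta$ and that $\langle f_\alpha\mid\alpha\in\dot C\rangle$ is pointwise increasing on a specified cofinite $A'_n\subseteq A_n$. For each of the countably many centered pieces, collect the $\alpha$ forced into $\dot C$ by some $q\le p$ in that piece. Since $\cf(\beta)>\omega$, one of these sets, $C_n$, is unbounded. Any two of its elements are forced into $\dot C$ by a single extension of $p$, so $\langle f_\alpha\mid\alpha\in C_n\rangle$ is pointwise increasing on $A'_n$.
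\end{proof}

Work in $V'$ and fix such $C_n$ and $A'_n$ for all $n$. For $\xi<\cf(\beta)$, choose $\alpha^n_\xi\in C_n$ and $\gamma_\xi<\beta$ so that the $\gamma_\xi$ are cofinal in $\beta$ and $\alpha^n_\xi<\gamma_\xi<\alpha^n_\eta$ for all $n$ and all $\xi<\eta$. For $a\in\bigcup_nA'_n$, let $h_\xi(a)=f_{\alpha^n_\xi}(a)$, where $n$ is least with $a\in A'_n$. Then $h_\xi(a)$ increases with $\xi$. Let $Z_\xi$ be the set of $a\in A$ at which
\[
h_\xi(a)<f_{\gamma_\xi}(a)<h_{\xi+1}(a)
\]
is false or undefined. It meets each $A_n$ finitely, so it meets $B$ finitely.

In $V[G]$, $Z_\xi\cap B$ is the same finite set $Z$ for unboundedly many $\xi$. For any two of these, $\xi<\eta$, and any $a\in B\setminus Z$,
\[
f_{\gamma_\xi}(a)<h_{\xi+1}(a)\le h_\eta(a)<f_{\gamma_\eta}(a).
\]
So $\beta$ is good on $B$, and hence $B\in I_{gd}[\kappa]$.
\end{proof}

\end{document}
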